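\documentclass[12pt]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}

\def\zz{\mathbb{Z}}
\def\rr{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Simple derived subgroups of piecewise projective groups]{A short proof of simplicity for derived subgroups of piecewise projective groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In \cite{BLR} Burillo, Lodha and Reeves proved that each of Monod's groups $H(A)$, and each of the Lodha--Moore groups $G_0$ and $G$, has a simple first or second derived subgroup, which lies in every nontrivial normal subgroup. We give a short, self-contained proof of their two theorems. For $H(A)$, one truncation formula and the inversion $t\mapsto -1/t$ deal with all rings $A$ at once. For $G_0$ and $G$ we need one identity among the generators, and no presentation or normal form.
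\end{abstract}

\maketitle

\section*{Introduction}

In \cite{Monod} Monod attached to each subring $A$ of $\rr$ a group $H(A)$ of piecewise projective homeomorphisms of the line. These groups have no free subgroups of rank two, and yet they are non-amenable when $A\neq\zz$. Lodha and Moore \cite{LM} then found two finitely presented groups $G_0<G$ inside $H(\rr)$ with the same two properties.

All of these groups are relatives of Thompson's group $F$, whose commutator subgroup is simple and lies in every nontrivial normal subgroup \cite{CFP}. Burillo, Lodha and Reeves \cite{BLR} established the following analogues, which we reprove here.

\begin{thm1}
Let $A$ be any subring of $\rr$.
\begin{enumerate}
\item If $A^\times\neq\{\pm1\}$, then $H(A)''$ is simple and different from $H(A)'$, and the proper quotients of $H(A)$ are metabelian.
\item If $A^\times=\{\pm1\}$, then $H(A)'$ is simple, the proper quotients of $H(A)$ are abelian, and its subgroups of finite index are normal.
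\end{enumerate}
\end{thm1}

\begin{thm2}
For the Lodha--Moore groups:
\begin{enumerate}
\item $G_0'$ is simple, the proper quotients of $G_0$ are abelian, and its subgroups of finite index are normal.
\item $G''$ is simple, equal to $G_0'$ and different from $G'$, and the proper quotients of $G$ are metabelian.
\end{enumerate}
\end{thm2}

Let $\Gamma$ be one of these groups and $\Gamma_c$ its subgroup of compactly supported elements. A classical argument of Higman \cite{Higman} shows that $(\Gamma_c)'$ is simple. Since $\Gamma/\Gamma_c$ is solvable, some term of the derived series of $\Gamma$ is then simple, as in \cite{Lodha}. However, this reasoning only reaches the term \emph{after} the one in the theorems. The difficulty is to gain the remaining step.

For $H(A)$ this is done in \cite{BLR} by constructing several families of step functions and gluing them, with a separate procedure for each of the two kinds of ring. For $G_0$ it is done by an induction on words in standard form, and for $G$ by using a presentation and a normal form theorem. The theory of chain groups \cite{KKL} has since given a dynamical route for $G_0$. For $H(A)$ and $G$ we know of no earlier proof other than the original one.

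Our proof starts by showing that the image of $\Gamma_c$ in $\Gamma/(\Gamma_c)'$ is \emph{central}. The class of a commutator $[f,g]$ then depends only on the germs of $f$ and $g$ at $\pm\infty$, so we may choose convenient representatives. In $G_0$ and $G$ we choose them to commute. In $H(A)$ we choose them to fix $[-1,1]$ pointwise, and then conjugation by $t\mapsto-1/t$ makes both compactly supported. All the facts used about the groups are proved below from their definitions.

\section{Background}

Maps are composed from right to left, and $[f,g]=fgf^{-1}g^{-1}$. Homeomorphisms of $\rr$ are increasing, and the \emph{support} of one is the closure of the set of points it moves. We write $\Gamma_c'$ for $(\Gamma_c)'$. Subrings contain $1$.

Let $P_A\subseteq\rr\cup\{\infty\}$ be the set of points fixed by some hyperbolic element of $PSL_2(A)$. It is invariant under $PSL_2(A)$. The group $H(A)$ consists of the homeomorphisms of the circle $\rr\cup\{\infty\}$ that fix $\infty$ and are piecewise in $PSL_2(A)$, with finitely many breakpoints, all in $P_A$. As in \cite{Monod,BLR}, the condition on breakpoints applies to $\infty$ too. Near each end of $\rr$, an element of $H(A)$ has the form $t\mapsto\lambda^2t+\mu$ with $\lambda\in A^\times$ and $\mu\in A$.

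The group $G_0$ is generated by $a(t)=t+1$ and
$$
b(t)=\begin{cases}
t& t\le0\\
t/(1-t)&0\le t\le\frac12\\
3-1/t&\frac12\le t\le1\\
t+1&1\le t,
\end{cases}
\qquad
c(t)=\begin{cases}
2t/(1+t)&0\le t\le1\\
t&\text{otherwise.}
\end{cases}
$$
The group $G$ is generated by $a,b,c$ and the maps
$$
d(t)=2t,\qquad r(t)=\max(t,2t).
$$
In \cite{LM,BLR} the generators of $G$ are written as maps $x,x_{\mathtt1},y_{\mathtt{10}},y_{\mathtt1},y_{\mathtt0}$ of binary sequences. The continued fraction coding of \cite[Proposition 3.1]{LM}, in which $y$ is doubling, turns these into $a,b,c,r,d^{-1}r$ respectively.

We will often use two facts about germs. In a group of maps that are affine near each end, the elements of the commutator subgroup are translations near each end. The commutator of two maps that are translations near each end has compact support.

Let $C$ be a group of homeomorphisms of $\rr$. Call $C$ \emph{compressing} if, for every compact interval $I$ and nonempty open set $U\subseteq\rr$, some element of $C$ maps $I$ into $U$. Let $\overline C$ be the set of homeomorphisms of $\rr$ that agree on each compact interval with some element of $C$. Then $\overline C$ is a group, $\overline{\overline C}=\overline C$, and $C$ is compressing if $\overline C$ is.

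Part (2) of the next proposition is the argument of Higman and Epstein \cite{Higman,Epstein}. See \cite{KKL,BMRT} for close variants.

\begin{prop}\label{higman}
Let $C$ be a compressing group of compactly supported homeomorphisms of $\rr$, and let $C\le\Gamma\le\overline C$. Then:
\begin{enumerate}
\item $C'$ is normal in $\Gamma$, and $C/C'$ is central in $\Gamma/C'$.
\item $C'$ is perfect and simple, and it is the smallest nontrivial normal subgroup of $\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Given $g\in\Gamma$ and $w\in C$, choose $h\in C$ agreeing with $g$ on the support of $w$. Then $gwg^{-1}=hwh^{-1}\in wC'$.

(2) We first show that if $B\le C$ is compressing and normalizes a nontrivial subgroup $N\le\Gamma$, then
\begin{equation}\label{double}
B'\le N.
\end{equation}
Let $f,g\in B$ be supported in a compact interval $I$. A nontrivial element of $N$ moves some nonempty open set off itself. Conjugating it by an element of $B$, we get $k\in N$ with $k(I)\cap I=\varnothing$. Then $kf^{-1}k^{-1}$ commutes with $f$ and $g$, so $[f,g]=[[f,k],g]\in N$. This proves \eqref{double}.

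Next, given $g\in C$ and a compact interval $I$, choose $h\in C$ moving the support of $g$ off $I$. Then $[g,h]$ agrees with $g$ on $I$. Hence $C'$ is compressing. By the same argument so is $C''$, and in particular $C''\ne1$.

Now \eqref{double} with $B=C$ shows that $C'$ lies in every nontrivial normal subgroup of $\Gamma$, and that $C'=C''$. With $B=C'$ it shows that every nontrivial normal subgroup of $C'$ contains $C''=C'$.
\end{proof}

\begin{cor}\label{criterion}
Let $C$ and $\Gamma$ be as in Proposition \ref{higman}.
\begin{enumerate}
\item If $\Gamma''\le C'$, then $\Gamma''=C'$ is simple and the proper quotients of $\Gamma$ are metabelian.
\item If $\Gamma'\le C'$, then $\Gamma'=C'$ is simple, the proper quotients of $\Gamma$ are abelian, and its subgroups of finite index are normal.
\end{enumerate}
\end{cor}

\begin{proof}
Since $C'=C''\le\Gamma''\le\Gamma'$, only the last assertion needs comment. As $\Gamma$ is infinite, a subgroup of finite index contains a nontrivial normal subgroup of $\Gamma$. It therefore contains $\Gamma'$, and so is normal.
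\end{proof}

\section{The derived series of $G_0$}

In this section and the next, $C=(G_0)_c$. We begin by checking the hypotheses of Proposition \ref{higman} for both Lodha--Moore groups.

\begin{lem}\label{cutG}
We have $G\le\overline C$, and $C$ is compressing.
\end{lem}

\begin{proof}
The elements of $G_0$ are integer translations near each end, because $a,b,c$ are. If $g\in G_0$ is the identity near $-\infty$, then $[g,a^n]\in C$ agrees with $g$ on any given compact interval once $n$ is large, so $g\in\overline C$. This applies to $b$, to $c$, and to $a^{-n}ba^n$, which agrees with $a$ on $[1-n,\infty)$. Hence $G_0\le\overline C$.

To reach $r$ we use the identity
\begin{equation}\label{relation}
[c,a]\,b=a^2r^{-1}a^{-2}r,
\end{equation}
which is one of the relations of \cite{LM}, read on the line. To check it, note that $[c,a]$ is $2t/(1+t)$ on $[0,1]$, is $2/(3-t)$ on $[1,2]$, and is the identity elsewhere. So both sides of \eqref{relation} equal $t$ for $t\le0$, equal $2t$ for $0\le t\le1$, and equal $t+1$ for $t\ge1$.

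By \eqref{relation} we have $r^{-1}a^{-2}r\in G_0$. Thus for $n\ge1$ the group $G_0$ contains $(a^{2n}r^{-1}a^{-2n})r$, which agrees with $r$ on $(-\infty,n]$. So $r\in\overline C$. Since $a^{-2n}ra^n$ agrees with $d$ on $[-n,\infty)$, also $d\in\overline C$. This proves $G\le\overline C$.

Finally, $G$ contains the maps $t\mapsto2^{-n}(t+k)$ for $n,k\in\zz$. So $G$ is compressing, and therefore so is $C$.
\end{proof}

Proposition \ref{higman} thus applies to each of the pairs $C\le G_0$, $C\le G$ and $G_c\le G$.

\begin{lem}\label{integer}
Let $\Gamma$ be $G_0$ or $G$. If $f,g\in\Gamma$ are integer translations near each end, then $[f,g]\in\Gamma_c'$.
\end{lem}

\begin{proof}
The map $\ell=a^{-1}b^{-1}a^2$ is supported in $(-\infty,0]$ and equals $t+1$ near $-\infty$. The map $b$ is supported in $[0,\infty)$ and equals $t+1$ near $+\infty$. So $\langle\ell,b\rangle$ is abelian, and $f,g\in\Gamma_c\langle\ell,b\rangle$. As $\Gamma_c$ is central modulo $\Gamma_c'$, the maps $f$ and $g$ commute modulo $\Gamma_c'$.
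\end{proof}

Lemma \ref{integer} applies to all pairs of elements of $G_0$, so $G_0'=C'$. By Corollary \ref{criterion}, this proves Theorem 2(1).

\section{The derived series of $G$}

The case of $G$ reduces to Lemma \ref{integer} by rescaling.

\begin{prop}\label{Gsecond}
$G''\le C'$.
\end{prop}

\begin{proof}
First, $G_c'=C'$, since by Proposition \ref{higman} each of them is the smallest nontrivial normal subgroup of $G$.

Near each end, the generators of $G$, and hence all its elements, have the form $t\mapsto2^kt+\mu$ with $k\in\zz$ and $\mu\in\zz[\frac12]$. So any $f,g\in G'$ are translations by dyadic rationals near each end. For large $n$, the maps $d^nfd^{-n}$ and $d^ngd^{-n}$ are then integer translations near each end. Lemma \ref{integer} gives $d^n[f,g]d^{-n}\in G_c'$, and so $[f,g]\in G_c'=C'$.
\end{proof}

By Corollary \ref{criterion}, the group $G''=C'=G_0'$ is simple and the proper quotients of $G$ are metabelian. The element $a=[d,a]$ of $G'$ does not have compact support, so $G'\ne G''$. This proves Theorem 2(2).

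We note in passing that $G'$ contains all the translations $d^{-n}ad^n$, so $\zz[\frac12]$ embeds in $G'/G''$. The description of this quotient as $\zz^2$ in Section 3 of the arXiv version of \cite{BLR} therefore needs correcting. It is not part of Theorem 2.

\section{The derived series of $H(A)$}

From now on $A$ is an arbitrary subring of $\rr$ and $C=H(A)_c$. Our first lemma is a compactly supported version of Monod's extension of projective maps \cite[Proposition 9]{Monod}. We prove it by truncating with $\max$ and $\min$, a familiar device in lattice-ordered permutation groups \cite{Glass}. The breakpoints this creates lie in $P_A$ automatically.

\begin{lem}\label{cutH}
Let $f$ belong to $H(A)$ or to $PSL_2(A)$, and let $I\subset\rr$ be a compact interval with $\infty\notin f(I)$. Then some $h\in C$ agrees with $f$ on $I$.
\end{lem}

\begin{proof}
The map $t\mapsto3-1/t$ is a hyperbolic element of $PSL_2(\zz)$. Let $v\in C$ agree with it between its fixed points $(3\pm\sqrt5)/2$ and be the identity elsewhere. Then $v\ge\id$ and $v(1)=2$, so $v_k=a^{k-1}va^{1-k}$ sends $k$ to $k+1$.

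Choose an integer $n\ge1$ with $I\cup f(I)\subseteq[-n,n]$, and put $u=v_{n-1}\cdots v_{-n}\in C$. Then $u^{-1}\le\id\le u$ and $u(-n)=n$. Hence
$$
u^{-1}\le -n\le f\le n\le u\qquad\text{on }I.
$$

If $f$ has a pole $z\in\rr$, redefine $f$ to be $+\infty$ on $[z,\infty)$ when $I$ lies to the left of $z$, and to be $-\infty$ on $(-\infty,z]$ when $I$ lies to the right. In all cases $f\colon\rr\to[-\infty,+\infty]$ is now continuous. Set
$$
h=\max\bigl(u^{-1},\min(f,u)\bigr).
$$
This map is continuous, agrees with $f$ on $I$, and is the identity outside the support of $u$. Two distinct projective maps agree in at most two points, so $h$ is piecewise in $PSL_2(A)$ with finitely many pieces. In particular it is strictly increasing, and so is a homeomorphism of $\rr$.

It remains to see that a point $p\in\rr\setminus P_A$ is not a breakpoint of $h$. If $f(p)=\pm\infty$, then $h=u^{\pm1}$ near $p$ and we are done. Otherwise each of $u^{-1},f,u$ is given near $p$ by a single element of $PSL_2(A)$. We claim that any two of these elements, say $m_1$ and $m_2$, satisfy $m_1\le m_2$ or $m_2\le m_1$ on a whole neighbourhood of $p$. This is clear if $m_1(p)\ne m_2(p)$. If not, $m=m_2^{-1}m_1$ fixes $p\notin P_A$, so it is parabolic or trivial. Thus for some $\gamma\in\rr$,
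$$
m(t)-t=\frac{-\gamma(t-p)^2}{1+\gamma(t-p)},
$$
which does not change sign near $p$. This proves the claim. Consequently $h$ coincides near $p$ with one of the three elements.
\end{proof}

\begin{cor}
We have $H(A)\le\overline C$, and $C$ is compressing.
\end{cor}

\begin{proof}
The first assertion is contained in Lemma \ref{cutH}. For the second, let $I$ be a compact interval and $U$ a nonempty open set. Since $U$ contains a rational number, $m(\infty)\in U$ for some $m\in PSL_2(\zz)$. Then $ma^n(I)\subseteq U$ for large $n$, and we apply Lemma \ref{cutH} to $ma^n$.
\end{proof}

So Proposition \ref{higman} applies to $C\le H(A)$, and we come to the main step. The idea of conjugating $\infty$ to a finite point also occurs in \cite[Section 4]{BLR}, where it is applied to step functions when $A^\times\ne\{\pm1\}$. Here we move both sides of $\infty$ together, which creates no new breakpoint and so works for every ring.

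\begin{lem}\label{inversion}
If $f,g\in H(A)$ and $[f,g]$ has compact support, then $[f,g]\in C'$.
\end{lem}

\begin{proof}
Since $C$ is central modulo $C'$, multiplying $f$ and $g$ by elements of $C$ does not change the coset $[f,g]C'$, and so affects neither the hypothesis nor the conclusion. By Lemma \ref{cutH} we may therefore assume that $f$ and $g$ fix $[-1,1]$ pointwise. Then $[f,g]=w_-w_+$, where $w_-,w_+\in C$ are supported in $I_-=[-n,-1]$ and $I_+=[1,n]$ respectively, for some $n>1$.

Let $s(t)=-1/t$, an involution in $PSL_2(\zz)$. The circle homeomorphisms $sfs$ and $sgs$ are piecewise in $PSL_2(A)$, have their breakpoints in $s(P_A)=P_A$, and are the identity outside $[-1,1]$. So they belong to $C$.

By Lemma \ref{cutH}, $s$ agrees on $I_\pm$ with some $h_\pm\in C$. Hence $sw_\pm s=h_\pm w_\pm h_\pm^{-1}$, which is congruent to $w_\pm$ modulo $C'$. Therefore
\[
[f,g]=w_-w_+\equiv(sw_-s)(sw_+s)=[sfs,sgs]\equiv1\pmod{C'}.\qedhere
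\]
\end{proof}

\begin{proof}[Proof of Theorem 1]
(1) The elements of $H(A)'$ are translations near each end, so the commutator of any two of them has compact support. Lemma \ref{inversion} gives $H(A)''\le C'$, and Corollary \ref{criterion}(1) applies. If $\lambda\ne\pm1$ is a unit, the commutator of $t\mapsto\lambda^2t$ with $a$ is the translation by $\lambda^2-1\neq0$. It lies in $H(A)'$ but not in $C$, so $H(A)'\ne H(A)''$.

(2) If $A^\times=\{\pm1\}$, all elements of $H(A)$ are translations near each end. Lemma \ref{inversion} now gives $H(A)'\le C'$, and Corollary \ref{criterion}(2) applies.
\end{proof}

\end{document}
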